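# Imaginary spectrum and sharp Bohr–Sommerfeld rules for the Zakharov–Shabat operator with a multi-humped potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hatzizisis and Kamvissis derived Bohr–Sommerfeld rules with error $O(h^{5/3})$ for the focusing Zakharov–Shabat operator with a positive multi-humped potential. They assumed that all eigenvalues are imaginary for small $h$, and conjectured that this always holds. We prove the conjecture for every positive, integrable, locally absolutely continuous potential with monotone tails. We also show that the eigenvalues are simple, and we count them exactly. For $C^4$ potentials with nondegenerate critical points we obtain a one-to-one quantization rule with the optimal error $O(h^2)$, uniformly through all critical levels. At the level of a local minimum the classical rule fails, and we give the correct one. For regular tails we also obtain an estimate that is uniform down to the origin.

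## 1. Introduction and results

For $A>0$ and $h>0$, consider on $L^2(\mathbb R;\mathbb C^2)$ the operator
$$\mathfrak D_h=\begin{pmatrix} ih\partial_x&-iA\\ -iA&-ih\partial_x\end{pmatrix}.$$
The classical Bohr–Sommerfeld rule predicts an eigenvalue near $i\mu$ when, for some component $\Omega$ of $\{A>\mu\}$,
$$\int_\Omega\sqrt{A^2-\mu^2}\,dx=(k+\tfrac12)\pi h,\qquad k=0,1,\dots\tag{1.1}$$

### Previous results

- Klaus and Shaw [KS1, KS2] proved that for a single-humped $A$ the eigenvalues are imaginary and simple, and they counted them. For two humps and fixed $h$ they found non-imaginary eigenvalues.
- Fujiié and Kamvissis [FK] proved (1.1) with error $O(h^2)$ for analytic, even, single-humped $A$. For tails $|x|^{-d}$, their error near the origin is $O(h^2\mu^{-1-1/(2d)})$.
- Hirota and Wittsten [HW] obtained the error $O(h^2)$ for analytic $A$ near a noncritical level with one or two lobes. They showed that the eigenvalues near that level are imaginary if there is one lobe, or if there are two and $A$ is even. They asked whether this persists near the extreme values of $A$.
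- Hatzizisis and Kamvissis [HK] treated finitely many humps, with $A\in C^4$ and $A\in C^5$ near its extrema. Their Theorems 5.1 and 5.3 state (1.1) with error $O(h^{5/3})$. These theorems assume Hypothesis 4.3, that all eigenvalues are imaginary for small $h$, which the authors conjecture to be always true. The 2026 survey [FHK] still gives the exponent $5/3$ for non-analytic potentials.
- For *self-adjoint* problems, Dong, Miller and Young [DMY] obtained the error $O(h^2)$ uniformly down to the bottom of a single $C^5$ well. Rules at a separatrix for smooth self-adjoint operators are given in [CP].

### New results

Our basic assumption is much weaker than that of [HK].

**(H)** $A$ is positive, integrable and locally absolutely continuous. For some compact interval $I=[a,b]$, it is nondecreasing on $(-\infty,a]$ and nonincreasing on $[b,\infty)$.

Put $M=\max A$.

**Theorem 1.** *Assume (H). There is $h_0>0$ such that for $0<h<h_0$ all eigenvalues of $\mathfrak D_h$ are purely imaginary and algebraically simple. They are $\pm i\mu_n$, with $M>\mu_0>\mu_1>\dots>0$, where $n\ge0$ runs over exactly the integers satisfying*
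$$(n+\tfrac12)\pi h<\|A\|_{L^1}.$$
*If $\int_I|(1/A)'|<2/M$, all of this holds for every $h>0$.*

This proves the conjecture of [HK]. It also answers the question of [HW] for potentials satisfying (H).

Next put $N(\mu)=\#\{n:\mu_n>\mu\}$ and
$$H=-h^2\partial_x^2-A^2,\qquad g_\mu=\frac34\Big(\frac{A'}{A+\mu}\Big)^2-\frac12\,\frac{A''}{A+\mu}.$$

**Theorem 2.** *Assume (H), with $A\in C^2$ and $A''$ bounded, and let $h<h_0$. For every $\mu>0$, $N(\mu)$ equals the number of eigenvalues of the self-adjoint operator $H+h^2g_\mu$ below $-\mu^2$. If $E_0\le E_1\le\dots$ are the min–max values of $H$, then*
$$|\mu_n^2+E_n|\le h^2\|g_{\mu_n}\|_\infty .$$

For the quantization rule we assume the following condition, which implies (H).

**(M)** $A\in C^4\cap L^1$ is positive, $A''$ is bounded, and $A$ has finitely many critical points, all nondegenerate.

Nondegeneracy of all critical points is also used in [HK, §4.1].

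A *window* is a compact interval $J\subset(0,\infty)$ of one of two kinds.

- A *regular* window contains no local minimum value of $A$. It may contain local maximum values.
- A *critical* window is $J=[m-d,m+d]$, where $m$ is a local minimum value and $d>0$ is sufficiently small, depending only on $A$.

Every compact subinterval of $(0,\infty)$ is covered by the interiors of finitely many windows.

For $\epsilon\in\mathbb R$ define
$$\kappa(\epsilon)=\sqrt{1+e^{2\pi\epsilon}}-e^{\pi\epsilon},\qquad \gamma(\epsilon)=\tfrac12\big(\arg\Gamma(\tfrac12+i\epsilon)+\epsilon-\epsilon\log|\epsilon|\big),$$
with $\gamma$ continuous and $\gamma(0)=0$. Let $U_\kappa(\vartheta)$ be the continuous branch of $\arctan(\kappa^2\tan\vartheta)$ with $U_\kappa(0)=0$.

Let $\Omega$ be a component of $\{A>\min J\}$. Let $w_1<\dots<w_r$ be the local minima in $\Omega$ whose value lies in $J$. Cut $\Omega$ at the points
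$$x_j=w_j-\frac{2A'''(w_j)}{9A''(w_j)^2}\,(\mu-m).$$
Let $\Phi_0(\mu),\dots,\Phi_r(\mu)$ be the integrals of $(A^2-\mu^2)_+^{1/2}$ over the pieces, from left to right. Put
$$c_j=\sqrt{m/A''(w_j)},\quad \epsilon_j=c_j\frac{\mu-m}h,\quad \kappa_j=\kappa(\epsilon_j),\quad a_j=\frac{\Phi_j}h+\gamma(\epsilon_j)+\gamma(\epsilon_{j+1}),$$
with the convention $c_0=c_{r+1}=\epsilon_0=\epsilon_{r+1}=0$. Finally, set
$$\Theta_\Omega(\mu)=a_r+U_{\kappa_r}\big(a_{r-1}+\dots+U_{\kappa_2}(a_1+U_{\kappa_1}(a_0))\big),\tag{1.2}$$
$$\widehat N(\mu)=\sum_\Omega\#\{k\ge0:(k+\tfrac12)\pi<\Theta_\Omega(\mu)\}.$$

Our quantization rule is $\Theta_\Omega(\mu)=(k+\frac12)\pi$. For $r=0$, and so in every regular window, this is (1.1). For $r=1$ it reads $\cos a_0\cos a_1=\kappa_1^2\sin a_0\sin a_1$.

**Theorem 3.** *Assume (M) and let $J$ be a window. There is $C$ such that, for small $h$,*
$$N(\mu+Ch^2)\le\widehat N(\mu)\le N(\mu-Ch^2)\qquad(\mu\in J).\tag{1.3}$$
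*For each pair $(\Omega,k)$ the rule has at most one solution in $J$. List all these solutions as $\hat\mu_n$, in nonincreasing order and with repetitions, starting from the index $n=\widehat N(\max J)$. Then*
$$|\mu_n-\hat\mu_n|\le Ch^2,$$
*and every $\mu_n\in J$ at distance more than $Ch^2$ from $\partial J$ is matched in this way.*

Thus the correspondence is one-to-one even when predictions from different humps coincide.

Near the origin we need regular tails. Let $T(x)=\int_{-\infty}^xA$ for $x\le0$ and $T(x)=\int_x^\infty A$ for $x>0$.

**(T)** For large $|x|$, $\ |A'|\ge cA^2/T$ and $|A^{(j)}|\le CA^{j+1}/T^j$ for $j=1,2,3$.

This holds for rational potentials and for the tails $|x|^{-d}$ ($d>1$), $e^{-|x|^s}$ ($s>0$) and $\operatorname{sech}x$. For small $\mu$, let $\tau(\mu)$ be the smaller of the values of $T$ at the two solutions of $A=\mu$.

**Theorem 4.** *Assume (M) and (T). There are $\delta,C>0$ such that, for small $h$, every $\mu_n\le\delta$ satisfies*
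$$\Big|\int_{\mathbb R}(A^2-\mu_n^2)_+^{1/2}dx-(n+\tfrac12)\pi h\Big|\le\frac{Ch^2}{h+\tau(\mu_n)}.$$

For tails $|x|^{-d}$ the bound is $O(h^2\mu^{-1+1/d})$, which improves on [FK] even for analytic potentials.

Section 7 shows that the exponent $2$ is optimal and that the monotone tails in (H) cannot be dropped. It also shows that (1.1) can have an error of exact order $h$, both at a local minimum value and near the origin. The error $O(h^{5/3})$ stated in [HK, Theorem 5.1 and §5.3] therefore does not hold uniformly in those two regimes.

Throughout, $c$ and $C$ denote positive constants independent of $h$ and of the spectral parameter.

## 2. Proof of Theorem 1

Write $\lambda=iz$ with $z=\eta+i\xi$. The eigenvalue equation is
$$hu_1'=zu_1+Au_2,\qquad hu_2'=-Au_1-zu_2.\tag{2.1}$$
Put
$$p=|u_1|^2,\quad q=|u_2|^2,\quad S=p+q,\quad D=p-q,\quad X=-2\operatorname{Re}(u_1\bar u_2),\quad Y=2\operatorname{Im}(u_1\bar u_2),$$
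and $\beta=2\eta/h$. Then $D^2+X^2+Y^2=S^2$, and (2.1) gives
$$\begin{gathered}hp'=2\eta p-AX,\qquad hq'=AX-2\eta q,\qquad S'=\beta D,\\ hX'=2(AD+\xi Y),\qquad hY'=-2\xi X.\end{gathered}\tag{2.2}$$

If $\eta=0$, then $S$ is constant, so there are no real eigenvalues. The map $(u_1,u_2)\mapsto(u_2,-u_1)$ sends $z$ to $-z$, and conjugation sends $z$ to $\bar z$. So let $u\in H^1$ be an eigenfunction with $\eta>0$ and $\xi\ge0$.

Put $K=\int_{\mathbb R}X$. The last identity in (2.2) gives
$$\xi K=0.\tag{2.3}$$
We shall prove that $K>0$. This strategy, and the tail estimate in Step 2, come from [KS1]. The interpretation of $K$ as a Krein signature is discussed in [BJ].

**Step 1: given $\delta>0$, we have $\xi<\delta$ for all small $h$.**

Suppose $\xi\ge\delta$ and put $\omega=\sqrt{\xi^2+A^2}$. By (2.2),
$$\Big(\frac{\xi D-AY}{\omega}\Big)'=\frac{\xi}{\omega}\,\beta S-\frac{\xi A'}{\omega^3}(AD+\xi Y).$$
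Integrate over $\mathbb R$. Since $\beta\int S\ge\int|S'|\ge2\|S\|_\infty$, we obtain
$$\frac{2\delta}{\sqrt{\delta^2+M^2}}\,\|S\|_\infty\le\int\frac{\xi A'}{\omega^3}(AD+\xi Y).$$

By (H), $A'\in L^1$. Write $A'=(A'-\chi)+\chi$ with $\chi\in C_c^1$. In the first part use $|AD+\xi Y|\le\omega S$. In the second use $AD+\xi Y=hX'/2$ and integrate by parts. This gives
$$\frac{2\delta}{\sqrt{\delta^2+M^2}}\le\frac{\|A'-\chi\|_1}{\delta}+\frac h2\Big(\frac{\|\chi'\|_1}{\delta^2}+\frac{3\|\chi A'\|_1}{\delta^3}\Big).$$
Choosing first $\chi$ close to $A'$ and then $h$ small gives a contradiction.

**Step 2: $K>0$.**

Let
$$F(x)=\int_{-\infty}^xAX=hq(x)+2\eta\int_{-\infty}^xq\ \ge\ hq(x).$$
For $x\le a$, monotonicity gives $F(x)/A(x)\le\int_{-\infty}^x|X|$, which tends to $0$ at $-\infty$. Integration by parts therefore yields
$$\int_{-\infty}^aX=\frac{F(a)}{A(a)}+\int_{-\infty}^a\frac{FA'}{A^2}\ge\frac{hq(a)}{A(a)}.$$
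In the same way, $\int_x^\infty AX\ge hp(x)$ gives $\int_b^\infty X\ge hp(b)/A(b)$.

On $I$, put $B=1/A$, so that $2X/h=B(\beta S-D')$. Integrate by parts and add the two tail bounds. Since $2q+D=2p-D=S$, we get
$$\frac{2K}h\ge (BS)(a)+(BS)(b)+\beta\int_IBS+\int_IB'D .$$
The inequality $|S'|\le\beta S$ implies $S(a)+S(b)+\beta\int_IS\ge2\max_IS$. Hence
$$\frac{2K}{h}\ge\frac2M\max_IS+\int_IB'D.\tag{2.4}$$
If $\int_I|B'|<2/M$, this proves $K>0$ for every $h$.

In general, choose $\chi\in C_c^1(a,b)$ with $\|B'-\chi A\|_{L^1(I)}<1/M$. Using $AD=hX'/2-\xi Y$, we find
$$\Big|\int_IB'D\Big|\le\Big(\frac1M+\frac h2\|\chi'\|_1+\xi\|\chi\|_1\Big)\max_IS .$$
By Step 1, the bracket is less than $2/M$ for all $h$ below some $h_0=h_0(A)$. So $K>0$, and (2.3) gives $\xi=0$.

**Step 3: simplicity.**

The Wronskian of two $L^2$ solutions is constant and integrable, hence zero. So each eigenspace is one-dimensional, and we may take $u$ real.

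The operator $\mathfrak D_h$ is symmetric for the bilinear form $[u,v]=\int(u_1v_2+u_2v_1)$. If $(\mathfrak D_h-\lambda)v=u$, then $[u,u]=[(\mathfrak D_h-\lambda)u,v]=0$. But $[u,u]=-K\neq0$. So there is no Jordan chain.

**Step 4: counting.**

We use standard consequences of the Volterra equations for $A\in L^1$. For $\operatorname{Re}z\ge0$ there are Jost solutions $u^\pm$ with
$$e^{-zx/h}u^-\to(1,0)\ \text{ at }-\infty,\qquad e^{zx/h}u^+\to(0,-1)\ \text{ at }+\infty .$$
They depend continuously on $z$, $h$ and $A\in L^1$, and analytically on $z$ when $\operatorname{Re}z>0$. In that half-plane the eigenvalues are the zeros of their Wronskian. At any other point of that half-plane, $e^{-zx/h}u^-$ tends at $+\infty$ to a nonzero multiple of $(1,0)$.

For $z=\mu\ge0$ write $u^\pm=|u^\pm|(\cos\theta_\pm,-\sin\theta_\pm)$, with $\theta_-(-\infty)=0$ and $\theta_+(+\infty)=\pi/2$. Both angles solve
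$$h\theta'=A-\mu\sin2\theta.\tag{2.5}$$
Let $\Delta(\mu)=\theta_-(0)-\theta_+(0)$. For $\mu>0$, $i\mu$ is an eigenvalue exactly when $\Delta(\mu)\in\pi\mathbb Z$.

The sign of the right side of (2.5) shows that $\theta_->0$ and $\theta_+<\pi/2$. It also shows that $\theta_-<\pi/4<\theta_+$ when $\mu\ge M$. Thus
$$\Delta>-\frac\pi2,\qquad \Delta(\mu)<0\ \ (\mu\ge M),\qquad \Delta(0)=\frac{\|A\|_1}h-\frac\pi2 .$$

Differentiating (2.1) in $\mu$ gives $h(|u|^2\partial_\mu\theta)'=-X$. At an eigenvalue, therefore,
$$\Delta'(\mu)=-\frac{K}{h|u(0)|^2}<0 .$$
So each level $n\pi$ is attained at most once for $\mu>0$. It is attained if $0\le n\pi<\Delta(0)$, and it is not attained if $n\pi>\Delta(0)$.

Suppose it were attained when $n\pi=\Delta(0)$. Then $\Delta(\mu)>n\pi$ for some $\mu>0$. This would persist for a slightly larger $h<h_0$, for which $n\pi>\Delta(0)$, a contradiction.

Hence the eigenvalues are given by $\Delta(\mu_n)=n\pi$, with $n$ in the stated range. ∎

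## 3. Proof of Theorem 2

For $z=\mu$, (2.1) gives
$$h(u_1-u_2)'=(A+\mu)(u_1+u_2),\qquad h(u_1+u_2)'=(\mu-A)(u_1-u_2).\tag{3.1}$$
As in [Mi, HK], it follows that $y=(u_1^--u_2^-)/\sqrt{A+\mu}$ solves $(H+h^2g_\mu)y=-\mu^2y$. This solution is square integrable at $-\infty$.

The zeros of $y$ are the points where $\theta_-\equiv3\pi/4\pmod\pi$. By (2.5), $\theta_-$ crosses these levels only upwards.

By Step 4, $(N(\mu)-1)\pi<\Delta(\mu)\le N(\mu)\pi$. By uniqueness for (2.5), $\theta_--\theta_+$ cannot cross $\pi\mathbb Z$ as $x$ varies. Hence $\theta_-(+\infty)=N(\mu)\pi$ if $i\mu$ is not an eigenvalue, and $\theta_-(+\infty)=(N(\mu)+\frac12)\pi$ if it is. In both cases $y$ has exactly $N(\mu)$ zeros.

Sturm's oscillation theorem [W, Ch. 14] says that the number of zeros of the solution that is $L^2$ at $-\infty$ equals the dimension of the spectral subspace below its energy. This proves the first assertion.

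In particular, $-\mu_n^2$ is the min–max value of index $n$ of $H+h^2g_{\mu_n}$. The second assertion follows from the min–max principle. ∎

## 4. Phase lemmas

We use comparison equations, following Langer and Olver [O]. We control the remainders by Sturm comparison, which costs only a shift $O(h^2)$ of the energy.

For a real solution $y\not\equiv0$ of $h^2y''=fy$, define its *phase* at a point where $f=-P^2<0$ by
$$\varphi(x)=\pi Z(x)+\operatorname{arccot}\frac{hy'}{Py}.$$
Here $P>0$, and $Z(x)$ counts the zeros of $y$ in $(x_1,x]$, where $x_1$ is the starting point. The arccotangent lies in $[0,\pi)$ and equals $0$ at zeros of $y$.

Sturm's comparison theorem says that, for fixed Cauchy data at $x_1$ and a fixed value of $P$, the phase increases when $f$ decreases.

**Lemma 5.** *Let $f=-P^2<0$ be $C^2$ on $[x_1,x_2]$. Put $b=P'/P^2$ and $\mathcal E=\varphi(x_2)-\varphi(x_1)-h^{-1}\int P$. Then*
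$$|\mathcal E|\le\int\frac{|P'|}{2P}\qquad\text{and}\qquad|\mathcal E|\le h\Big(\sup|b|+\int(|b'|+Pb^2)\Big).$$

*Proof.* We have $\varphi'=P/h+\frac12bP\sin2\varphi$, which gives the first bound. The same equation gives
$$\tfrac12bP\sin2\varphi=-\tfrac h4\,b\,(\cos2\varphi)'-\tfrac h4Pb^2\sin^22\varphi .$$
Integration by parts gives the second bound. ∎

Call a family of increasing changes of variable $\zeta(x)$ *tame* if $\zeta''$ is Lipschitz and $\zeta',1/\zeta',\zeta'',\zeta'''$ are uniformly bounded. If $f=\zeta'^2F(\zeta)$, then $X=\zeta'^{1/2}y$ solves
$$h^2X_{\zeta\zeta}=(F+h^2\psi)X,\qquad \psi=\frac{\zeta'''}{2\zeta'^3}-\frac{3\zeta''^2}{4\zeta'^4}=O(1).\tag{4.1}$$
This transformation preserves zeros and action integrals. Where $f\le-c$, it changes the phase by $O(h)$.

Suppose $f=-(x-x_0)p(x)^2$ with $0<p\in C^2$. The *Langer map* is
$$\mathcal L(x)=(x-x_0)\,\bar p(x)^{2/3},\qquad \bar p(x)=\tfrac32\int_0^1\sqrt s\;p\big(x_0+s(x-x_0)\big)\,ds.$$
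It satisfies $\frac23|\mathcal L|^{3/2}=\big|\int_{x_0}^x|f|^{1/2}\big|$. Therefore
$$f=-\mathcal L'^2\mathcal L,\qquad \mathcal L'=p\,\bar p^{-1/3}.\tag{4.2}$$
In particular, $p\mapsto\mathcal L$ is locally Lipschitz from positive $C^2$ functions to $C^3$.

**Lemma 6.** *On an interval $[x_1,x_2]$, suppose that $\|f\|_{C^3}\le C$, $f'\le-c$, $f(x_1)\ge c$ and $f(x_2)\le-c$. If $yy'\ge0$ at $x_1$, then, uniformly as $h\to0$,*
$$\varphi(x_2)=\frac\pi4+\frac1h\int_{x_1}^{x_2}(-f)_+^{1/2}+O(h).$$

*Proof.* The Langer map is tame and gives (4.1) with $F=-\zeta$ on $[\zeta_1,\zeta_2]$, where $\zeta_1\le-c$ and $\zeta_2\ge c$. The initial logarithmic derivative $L$ of $X$ lies in $[-C,+\infty]$.

By Sturm comparison, it suffices to treat $h^2Y''=-(\zeta\pm Ch^2)Y$ with the same data. Up to a factor,
$$Y=\operatorname{Ai}(t)+\rho\operatorname{Bi}(t),\qquad t=-h^{-2/3}(\zeta\pm Ch^2).$$

At $\zeta_1$, the logarithmic $\zeta$-derivatives of $\operatorname{Ai}(t)$ and $\operatorname{Bi}(t)$ are $L_A\sim\sqrt{|\zeta_1|}/h$ and $L_B\sim-\sqrt{|\zeta_1|}/h$. So
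$$\rho=-\frac{\operatorname{Ai}}{\operatorname{Bi}}\cdot\frac{L-L_A}{L-L_B}=O(e^{-c/h}),$$
and $Y/\operatorname{Bi}\ge0$ at $\zeta_1$. The quotient $Y/\operatorname{Bi}$ increases with $\zeta$ while $t\ge0$, so $Y$ has no further zero in that range.

Now use $\operatorname{Ai}(-s)=\pi^{-1/2}s^{-1/4}\big[\sin(\frac23s^{3/2}+\frac\pi4)+O(s^{-3/2})\big]$ and the corresponding formulas for $\operatorname{Ai}'$, $\operatorname{Bi}$ and $\operatorname{Bi}'$. They give the phase $\frac\pi4+\frac23\zeta_2^{3/2}/h+O(h)$. ∎

The next lemma gives a normal form on both sides of a critical level, using only four derivatives.

**Lemma 7.** *Let $x_*$ be a nondegenerate critical point of $A\in C^4$. Put $\mu_*=A(x_*)>0$, $\sigma=\operatorname{sgn}A''(x_*)$ and*
$$x_\mu=x_*-\frac{2A'''(x_*)}{9A''(x_*)^2}(\mu-\mu_*).$$
*For $\mu$ near $\mu_*$ there are numbers $\alpha=\alpha(\mu)$ and a tame family $\zeta$ on a fixed neighbourhood of $x_*$ such that*
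$$A^2-\mu^2=\sigma(\zeta^2-\alpha)\zeta'^2,\qquad \alpha=2\sigma\sqrt{\frac{\mu_*}{|A''(x_*)|}}\,(\mu-\mu_*)+O\big((\mu-\mu_*)^2\big),$$
*and $\zeta(x_\mu)^2\le\max(\alpha,0)$.*

*Proof.* Take $x_*=0$ and write $F=\sigma(A^2-\mu_*^2)=F_2x^2+F_3x^3+O(x^4)$. Here $F_2=\mu_*|A''(0)|$ and $F_3=\sigma\mu_*A'''(0)/3$.

Both $F/x^2$ and $F'/x$ are $C^2$. So $v=x\sqrt{F/x^2}$, whose derivative is $F'/(2v)$, is a $C^3$ coordinate. We have $dx=G(v)\,dv$ with
$$G\in C^2,\qquad G(0)=F_2^{-1/2},\qquad G'(0)=-F_3/F_2^2.$$
With $t=\sigma(\mu^2-\mu_*^2)$ we have $A^2-\mu^2=\sigma(v^2-t)$.

*Removing the linear term of $G$.* Substitute $v=w+\beta(w^2-t)$, where $\beta=-G'(0)/(3G(0))$. Then $(v^2-t)G^2dv^2=(w^2-t)G_1^2dw^2$, where
$$G_1=G(v)\,(1+2\beta w)\big(1+2\beta w+\beta^2(w^2-t)\big)^{1/2}.$$
This function is bounded in $C^2$, with $G_1(0)=G(0)+O(t)$ and $G_1'(0)=O(t)$. At $x_\mu$ we have $v=-\beta t+O(t^2)$, so the corresponding value of $w$ is $w_0=O(t^2)$.

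For $t>0$, let $\bar G$ be the mean of $G_1$ on $[-\sqrt t,\sqrt t]$ with weight $\sqrt{t-w^2}$. For $t\le0$, let $\bar G=G(0)$. In both cases $\bar G=G(0)+O(t)$, and $R=G_1/\bar G-1$ satisfies
$$|R^{(j)}|\le C\varrho^{2-j}\quad(j=0,1,2),\qquad\varrho=\sqrt{w^2+|t|}.$$

Define $Z(w)$ by
$$\int_{Z_1}^{Z}|s^2-t|^{1/2}ds=\int_{w_1}^w|s^2-t|^{1/2}(1+R(s))\,ds,$$
where $(Z_1,w_1)=(\sqrt t,\sqrt t)$ if $t>0$, and $(Z_1,w_1)=(0,w_0)$ if $t\le0$. For $t>0$, the choice of $\bar G$ also gives $Z(-\sqrt t)=-\sqrt t$. We claim that $e=Z-w$ satisfies
$$|e^{(j)}|\le C\varrho^{3-j}\qquad(0\le j\le3).\tag{4.3}$$

*The case $t\le0$, or $|w|\ge2\sqrt t$.* Here $w^2-t\asymp\varrho^2$ and $\int_w^Z|s^2-t|^{1/2}ds=O(\varrho^4)$. So $e=O(\varrho^3)$. Moreover,
$$1+e'=(1+R)\Big(1+\frac{e(2w+e)}{w^2-t}\Big)^{-1/2}.$$
This identity and its first two derivatives give (4.3) successively for $j=1,2,3$. When $t=0$, these bounds show that $e''$ is Lipschitz across $w=0$.

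*The case $t>0$ and $|w|\le2\sqrt t$.* Put $\hat R(s)=R(\sqrt t\,s)$ and $\hat Z(s)=Z(\sqrt t\,s)/\sqrt t$. Then $\|\hat R\|_{C^2[-2,2]}=O(t)$.

On $[0,2]$ we have $\hat Z=\mathcal L_0^{-1}\circ\mathcal L_1$, where $\mathcal L_0$ and $\mathcal L_1$ are the Langer maps at $s=1$ for $p=\sqrt{1+s}$ and $p=\sqrt{1+s}\,(1+\hat R)$. The map $\mathcal L_0$ is a smooth diffeomorphism on $(-1,\infty)$. So (4.2) gives $\|\hat Z-s\|_{C^3[0,2]}=O(t)$. The same argument applies on $[-2,0]$. Rescaling gives (4.3).

Now $\zeta=\bar G^{1/2}Z$ and $\alpha=\bar Gt$ have all the stated properties. ∎

**Lemma 8.** *Let $\varphi$ be the phase of a solution of $h^2X''=(\alpha-\zeta^2)X$ on $\mathbb R$; it is defined up to a constant multiple of $\pi$. Put $\epsilon=\alpha/(2h)$ and*
$$\vartheta(\zeta)=\varphi(\zeta)-\frac\pi4-\frac1h\int_0^\zeta(s^2-\alpha)_+^{1/2}ds .$$
*Then the limits $\vartheta_\pm=\vartheta(\pm\infty)$ exist, $\vartheta(\zeta)=\vartheta_\pm+O(h/\zeta^2)$ uniformly for $\pm\zeta>\sqrt{2|\alpha|}$, and*
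$$\vartheta_+=\gamma(\epsilon)+U_{\kappa(\epsilon)}\big(\vartheta_-+\gamma(\epsilon)\big).\tag{4.4}$$

*Proof.* The first two assertions follow from Lemma 5.

With $x=\zeta\sqrt{2/h}$, the equation has the solutions $W(\epsilon,\pm x)$ of [DLMF, §12.14]. For fixed $\epsilon$ and $x\to+\infty$,
$$W(\epsilon,x)=\sqrt{2\kappa/x}\,(\cos\omega+o(1)),\qquad W(\epsilon,-x)=\sqrt{2/(\kappa x)}\,(\sin\omega+o(1)),$$
and the differentiated formulas also hold. Here
$$\omega=\frac{x^2}4-\epsilon\log x+\frac\pi4+\frac12\arg\Gamma(\tfrac12+i\epsilon)=\int_0^x\Big(\frac{s^2}4-\epsilon\Big)_+^{1/2}ds+\frac\pi4+\gamma+o(1).$$

For the solution $b_1W(\epsilon,x)+b_2W(\epsilon,-x)$, these formulas give
$$\tan(\vartheta_+-\gamma)=\frac{\kappa b_1}{b_2},\qquad \tan(\vartheta_-+\gamma)=\frac{b_1}{\kappa b_2}.$$
So (4.4) holds modulo $\pi$.

The difference of its two sides is continuous in $\epsilon$ and in the Cauchy data, because the convergence to $\vartheta_\pm$ is locally uniform. The difference is therefore constant. As $\epsilon\to-\infty$, we have $\kappa\to1$ and $\gamma\to0$, while Lemma 5 on the whole line gives $\vartheta_+-\vartheta_-=O(1/|\epsilon|)$. So the constant is zero. ∎

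## 5. Proof of Theorem 3

### 5.1 Stability of the rule

Let $\Theta[a,\kappa]$ denote the right side of (1.2) as a function of free variables $a_j\in\mathbb R$ and $\kappa_j>0$. Since $2\kappa|\sin\vartheta\cos\vartheta|\le\cos^2\vartheta+\kappa^2$, we have
$$|\partial_\kappa U|=\frac{2\kappa|\sin\vartheta\cos\vartheta|}{\cos^2\vartheta+\kappa^4\sin^2\vartheta}\le1+\partial_\vartheta U .$$
Hence $U_\kappa(\vartheta)\le U_{\tilde\kappa}(\vartheta+s)+s$ whenever $s\ge|\tilde\kappa-\kappa|$. It follows that
$$\min_j(\tilde a_j-a_j)>2\max_j|\tilde\kappa_j-\kappa_j|\quad\Longrightarrow\quad\Theta[\tilde a,\tilde\kappa]>\Theta[a,\kappa].\tag{5.1}$$

We have $2\gamma'=\operatorname{Re}(\Gamma'/\Gamma)(\frac12+i\epsilon)-\log|\epsilon|$. Stirling's formula and direct differentiation of $\kappa$ give
$$|\kappa'|\le\pi e^{-\pi|\epsilon|},\qquad \gamma'=\tfrac12\log(1+|\epsilon|^{-1})+O(1),\qquad \gamma'=O(\epsilon^{-2})\ \ (|\epsilon|\ge\tfrac12).\tag{5.2}$$

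Suppose $r\ge1$, and put $\Lambda=-\log(|\mu-m|+h)$. Using the coordinate $v$ of Lemma 7 near each $w_j$, we find for $\mu\ne m$
$$\Phi_j'=-\mu\int\frac{dx}{\sqrt{A^2-\mu^2}}+O(1)=\tfrac12(c_j+c_{j+1})\log|\mu-m|+O(1).$$
The integral is over the part of the $j$-th piece where $A>\mu$. Combining this with (5.2) gives
$$h\,\frac{da_j}{d\mu}=-\tfrac12(c_j+c_{j+1})\Lambda+O(1),\qquad h\,\frac{d\kappa_j}{d\mu}=O(1).$$

When $d$ and $h$ are small, $\Lambda$ is large. By (5.1), $\Theta_\Omega$ is then strictly decreasing. Also by (5.1), for every $C$ there is $C'$ such that
$$\Theta_\Omega(\mu+C'h^2)\le\Theta[\tilde a,\tilde\kappa]\le\Theta_\Omega(\mu-C'h^2)\tag{5.3}$$
whenever $|\tilde a_j-a_j(\mu)|\le Ch\Lambda$ and $|\tilde\kappa_j-\kappa_j(\mu)|\le Ch\Lambda$ for all $j$.

If $r=0$, then
$$\Phi_0'\le-c\quad\text{wherever }\Phi_0>0.\tag{5.4}$$
Indeed, as $\mu$ increases to a local maximum value $\mu_*$, the derivative $\Phi_0'$ tends to $-\pi\mu_*G(0)$, with $G$ as in Lemma 7.

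This proves the uniqueness assertion of the theorem.

### 5.2 Localization

Let $\nu(f;V)$ be the number of negative Dirichlet eigenvalues of $-h^2\partial^2+f$ on an open set $V$. Suppose $f\ge c$ outside a fixed compact subset of $V$. Then, for small $h$,
$$\nu(f;V)\le\nu(f;\mathbb R)\le\nu(f-Ch^2;V).\tag{5.5}$$

The first inequality is domain monotonicity. For the second, take a smooth partition $\chi_1^2+\chi_2^2=1$, with $\chi_1\in C_c^\infty(V)$ and $f\ge c$ on $\operatorname{supp}\chi_2$. The quadratic form $Q$ satisfies the IMS localization identity
$$Q(y)=Q(\chi_1y)+Q(\chi_2y)-h^2\int(\chi_1'^2+\chi_2'^2)|y|^2.$$
For small $h$, the right side is at least $Q(\chi_1y)-Ch^2\|\chi_1y\|^2$. The min–max principle now gives (5.5).

Fix $\mu_*\in J$, taking $\mu_*=m$ for a critical window. Each component of $\{A\ge\mu_*\}$ is either a single local maximum or an interval at whose ends $A'\ne0$. Surround the components by disjoint, slightly larger open intervals $V$.

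Let $\mu$ be near $\mu_*$, and put $f=\mu^2-A^2$. Theorem 2 and (5.5) give
$$\sum_V\nu(f+Ch^2;V)\le N(\mu)\le\sum_V\nu(f-Ch^2;V).$$
Adding $\pm Ch^2$ to $f$ amounts to changing $\mu$ by $O(h^2)$.

Let $\Theta_V$ be the phase (1.2) formed on $V$, and let $\widehat N_V$ count the $k\ge0$ with $(k+\frac12)\pi<\Theta_V$. For $\mu\in J$ near $\mu_*$ we have $\widehat N=\sum_V\widehat N_V$. It is therefore enough to prove, for $\mu$ in a fixed neighbourhood of $\mu_*$, that
$$\widehat N_V(\mu+Ch^2)\le\nu(f;V)\le\widehat N_V(\mu-Ch^2).\tag{5.6}$$
Then (1.3) follows by compactness for a regular window, and by taking $d$ small for a critical one.

### 5.3 The component is a point

Lemma 7 transforms the equation on $V$ into (4.1) with $F=\zeta^2-\alpha$. It also gives $\Phi_0=\frac\pi2\max(\alpha,0)$.

The transformation preserves zeros, so it preserves $\nu$. By (5.5), $\nu(f;V)$ lies between the two numbers $\nu(\zeta^2-\alpha\pm Ch^2;\mathbb R)$.

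The harmonic oscillator has eigenvalues $(2k+1)h$. So $\nu(f;V)$ lies between the two numbers
$$\#\{k\ge0:(k+\tfrac12)\pi h<\Phi_0(\mu)\mp Ch^2\}.$$
Now (5.4) gives (5.6).

### 5.4 The component is an interval

Let $\varphi$ be the phase of the solution vanishing at the left end of $V$. Let $\tilde\varphi$ be the phase of the solution vanishing at the right end, defined after reflecting $x$.

Put $\Psi=\varphi+\tilde\varphi-\pi/2$, evaluated at a fixed point of the last piece where $A>\mu_*$. Sturm's theory gives
$$\nu(f;V)=\#\{k\ge0:(k+\tfrac12)\pi<\Psi\}.$$

If $r=0$, Lemmas 5 and 6 give $\Psi=\Phi_0/h+O(h)$. Then (5.6) follows from (5.4).

Let $r\ge1$. Choose fixed small neighbourhoods $[p_j,q_j]$ of the $w_j$ on which Lemma 7 applies. With $P=(-f)_+^{1/2}$, define
$$\vartheta_j^-=\varphi(p_j)-\frac\pi4+\frac1h\int_{p_j}^{x_j}P,\qquad \vartheta_j^+=\varphi(q_j)-\frac\pi4-\frac1h\int_{x_j}^{q_j}P .$$
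Also put $\vartheta_0^+=0$ and $\vartheta_{r+1}^-=\Psi$. Lemmas 5 and 6 give
$$\vartheta_{j+1}^-=\vartheta_j^++\Phi_j/h+O(h)\qquad(0\le j\le r).\tag{5.7}$$

On $[p_j,q_j]$, Lemma 7 gives (4.1) with $F=\alpha_j-\zeta^2$. By the last assertion of that lemma, actions measured from $x_j$ equal actions measured from $\zeta=0$.

By Sturm comparison, the outgoing phase lies between the outgoing phases for the two exact Weber equations with parameters $\alpha_j\pm Ch^2$ and the same incoming data.

For bounded $\zeta$, the $\alpha$-derivative of $\int_0^\zeta(s^2-\alpha)_+^{1/2}ds$ is $O(1+|\log|\alpha||)$. Shifting $\alpha_j$ by $Ch^2$ therefore changes this integral by $O(h^2\Lambda)$. Lemma 8 now shows that $\vartheta_j^+$ is bounded above and below by expressions
$$\gamma(\tilde\epsilon_j)+U_{\kappa(\tilde\epsilon_j)}\big(\vartheta_j^-+\gamma(\tilde\epsilon_j)+O(h\Lambda)\big)+O(h\Lambda),\qquad\tilde\epsilon_j=\frac{\alpha_j\mp Ch^2}{2h}.\tag{5.8}$$

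By Lemma 7,
$$\tilde\epsilon_j-\epsilon_j=O\big(h+(\mu-m)^2/h\big)=O\big(h(1+\epsilon_j^2)\big).$$
When $|\epsilon_j|\ge1$ and $d,h$ are small, this difference is at most $|\epsilon_j|/2$. Apply (5.2), treating $|\epsilon_j|\ge1$ and $|\epsilon_j|\le1$ separately. We obtain
$$\kappa(\tilde\epsilon_j)-\kappa_j=O(h),\qquad \gamma(\tilde\epsilon_j)-\gamma(\epsilon_j)=O(h\Lambda).$$

The maps $U_\kappa$ are increasing, so the bounds (5.7) and (5.8) can be composed. They place $\Psi$ between two numbers $\Theta[\tilde a,\tilde\kappa]$ to which (5.3) applies. This proves (5.6), and hence (1.3).

### 5.5 Matching

By monotonicity of the $\Theta_\Omega$, we have $\widehat N(\hat\mu_n)\le n$, and $\widehat N(\mu)\ge n+1$ for $\mu<\hat\mu_n$. The estimates above hold on a neighbourhood of $J$, so (1.3) gives $|\mu_n-\hat\mu_n|\le Ch^2$.

Conversely, suppose $\mu_n\in J$ is at distance more than $Ch^2$ from $\partial J$. Then (1.3) gives $\widehat N(\max J)\le n<\widehat N(\min J)$, so $\hat\mu_n$ is defined. ∎

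## 6. Proof of Theorem 4

Let $\mu=\mu_n$, let $u$ be a real eigenfunction, and put $Y=u_1-u_2$. In the variable $s$ with $ds=(A+\mu)\,dx$, (3.1) becomes
$$h^2Y_{ss}=fY,\qquad f=\frac{\mu-A}{\mu+A}=-\tanh\Big(\frac12\log\frac A\mu\Big).$$
Note that $\sqrt{-f}\,ds=\sqrt{A^2-\mu^2}\,dx$ where $A>\mu$.

Work first on $x\le0$, and let $\tau_-$ be the value of $T$ at the left turning point. By (T), on the tail $\log A$ is a function of $\log T$ with three bounded derivatives, the first of which is at least $c$. Also
$$\partial_s=\frac{1-f}{2T}\,\partial_{\log T}.$$
For small $\delta$, these facts give:

- $|\partial_s^jf|\le CT^{-j}$ for $j\le3$;
- $f_s\le-c/\tau_-$ where $\tau_-/2\le T\le2\tau_-$;
- $f\ge c$ at $T=\tau_-/2$, and $f\le-c$ where $T\ge2\tau_-$.

To the left of the turning point, $(YY_s)_s>0$, and $YY_s\to0$ at $-\infty$. So $YY_s>0$ there, and $Y$ has no zeros there. To the right of the turning point, $ds\le2\,dT$.

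Suppose first that $h/\tau_-$ is below a small constant. Rescale $s$ by $\tau_-$ and apply Lemma 6, with parameter $h/\tau_-$, on $\tau_-/2\le T\le2\tau_-$. Then apply the second bound of Lemma 5 from $T=2\tau_-$ to $x=0$. Both errors are $O(h/\tau_-)$.

Otherwise $\tau_-=O(h)$. The interval $\tau_-\le T\le2\tau_-$ then has $s$-length $O(h)$. Since $|f|\le1$, it contains $O(1)$ zeros and carries action $O(h)$. Beyond it, $\log|f|$ has uniformly bounded variation, because $f$ is monotone on the tail. So the first bound of Lemma 5 gives an error $O(1)$.

In both cases, the phase at $x=0$ is
$$\varphi=\frac\pi4+\frac1h\int_{-\infty}^0(A^2-\mu^2)_+^{1/2}dx+O\Big(\frac h{h+\tau_-}\Big).$$
The analogous formula holds for the phase $\tilde\varphi$ measured from the right. By Section 3, $Y$ has exactly $n$ zeros, so $\varphi+\tilde\varphi=(n+1)\pi$. Adding the two formulas proves the theorem. ∎

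## 7. Sharpness

Write $\Phi(\mu)=\int_{\mathbb R}(A^2-\mu^2)_+^{1/2}dx$.

**(a) The error $O(h^2)$ is optimal.** Let $A$ satisfy (M), with a single critical point, and with $A^2=1-x^2$ near $0$. Then $\Phi(\mu)=\frac\pi2(1-\mu^2)$ for $\mu\le1$ close to $1$.

By Theorems 2 and 3, the lowest eigenvalue of $H+h^2g_{\mu_0}$ is $-\mu_0^2$, and the rest of its spectrum lies above $-1+3h-Ch^2$. Since $g_1(0)=\frac14$, a cutoff of $e^{-x^2/2h}$ is a quasimode with value $-1+h+h^2/4$ and relative error $o(h^2)$. The spectral theorem gives
$$\Phi(\mu_0)=\frac{\pi h}2+\frac{\pi h^2}8+o(h^2).$$

**(b) The classical rule fails at a local minimum value.** Let $A$ be even with two humps, satisfying (M), and let $m=A(0)$. Let $h\to0$ along the sequence defined by $\Phi(m)/(2h)=(j+\frac38)\pi$.

At $\mu=m$ we have $\gamma=0$, $a_0=a_1=(j+\frac38)\pi$, and $\kappa=\sqrt2-1=\tan\frac\pi8=\cot\frac{3\pi}8$. Hence $\Theta_\Omega(m)=(2j+\frac12)\pi$.

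By Theorem 3, there is an eigenvalue with $\mu=m+O(h^2)$. The action of either hump at this $\mu$ is $(j+\frac38)\pi h+o(h)$, and the total action is $(2j+\frac34)\pi h+o(h)$. So every instance of (1.1) is wrong by at least $(\frac\pi8+o(1))h$.

**(c) The error near the origin can be of order $h$.** Let $A=(1+x^2)^{-2}$ and $\mu=\rho h^{4/3}$, with $\rho\in(0,1)$ fixed. Put $L=h^{-1/3}$ and $\theta=\theta_-$.

For $x\le-L$, (2.5) gives $0<\theta\le1/(3h|x|^3)$. So $\int_{-\infty}^{-L}|\sin2\theta|\le L/3$. On $[-L,0]$, use the identity
$$\sin2\theta=\frac hA(\sin^2\theta)'+\frac\mu A\sin^22\theta.$$
Here $1/A$ is monotone and at most $4L^4$. After an integration by parts in the first term, each term contributes at most $4L$ in absolute value. Thus $\big|\int_{-\infty}^0\sin2\theta\big|\le9L$, and (2.5) gives
$$\big|2h\theta(0)-\|A\|_1\big|\le18\rho h .$$

By symmetry, $\Delta=2\theta(0)-\pi/2$. This is continuous in $h$ and tends to infinity as $h\to0$. So along a sequence $h\to0$ we have $\mu=\mu_n$ and $2\theta(0)=(n+\frac12)\pi$.

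On the other hand, $\|A\|_1-\Phi(\mu)$ lies between $\int_{\{A<\mu\}}A$ and $\int\min(A,\mu^2/A)$. Both are comparable to $\mu^{3/4}=\rho^{3/4}h$. For small fixed $\rho$, therefore,
$$c\rho^{3/4}h\le(n+\tfrac12)\pi h-\Phi(\mu_n)\le\frac{\pi h}2.$$

**(d) Monotone tails cannot be dropped from Theorem 1.** Take nonnegative $B,\chi\in C_c^\infty$ with $\int\chi=\pi/3$. Choose $h$ with $h^{-1}\int B\in\pi/3+2\pi\mathbb Z$. Consider the potential $B+h\chi(\cdot-L)$, and put $z=h\zeta/L$.

As $L\to\infty$, the transfer matrix across each bump tends to the rotation by $\pi/3$. The transfer matrix across the gap tends to $\operatorname{diag}(e^\zeta,e^{-\zeta})$. So the Wronskian of the Jost solutions tends, locally uniformly and up to sign, to $\frac14(1-3e^{-2\zeta})$.

This function vanishes at $\zeta=\frac12\log3+i\pi$. By Hurwitz's theorem there is a non-imaginary eigenvalue for large $L$. By Rouché's theorem it survives sufficiently small $L^1$ perturbations.

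Repeat the construction with $h=h_j$ decreasing rapidly. At stage $j$, take for $B$ the previous potential plus a sufficiently small smooth bump that is positive on $[-j,j]$. The limit is a smooth, positive, integrable potential with a non-imaginary eigenvalue for every $h_j$.
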